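\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\B}{\mathbb B}
\newcommand{\SSS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\bM}{\mathbf m}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}

\begin{document}

\title[Isotropic constant of random polytopes]{An elementary bound for the isotropic constant of random polytopes with vertices on an $\ell_p$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"orrmann, Prochno and Th\"ale showed that the symmetric convex hull of $N$ independent points drawn from the cone measure of an $\ell_p$-sphere in $\R^n$ has a bounded isotropic constant with high probability. We give a short proof that needs only the Brunn--Minkowski inequality and the basic properties of mixed volumes. One argument covers all $p$, indeed all unconditional convex bodies, and all $N\geq n$. The main idea is to split the sample into $n$ groups and to bound the volume of the polytope from below by the mixed volume of their convex hulls, which can be estimated one group at a time.
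\end{abstract}
\maketitle

\section{Introduction}

Bourgain's slicing problem asks whether the isotropic constants of all convex bodies, in all dimensions, have a common upper bound. While it was open, random polytopes served as a test case. Klartag and Kozma \cite{KK} proved that Gaussian polytopes have bounded isotropic constants with high probability. Their method was carried over to points on the Euclidean sphere by Alonso-Guti\'errez \cite{A}, and to uniform points in an unconditional body by Dafnis, Giannopoulos and Gu\'edon \cite{DGG}. H\"orrmann, Prochno and Th\"ale \cite{HPT} treated the cone measure on an $\ell_p$-sphere. Prochno, Th\"ale and Turchi \cite{PTT} then allowed the boundary of any unconditional body, with an exceptional probability of the form $c_1e^{-c_2n}$.

The slicing problem has since been solved by Klartag and Lehec \cite{KL}, building on work of Guan \cite{Gu}, and further proofs appear in \cite{Bi,Br,KLnote,KM}. Each of them implies the results above, even with probability one. The simplest we know is that of Kipp and Milman \cite{KM}. It differentiates the Monge--Amp\`ere equation of a Brenier map twice, and it relies on the regularity theory of optimal transport, Caffarelli's contraction theorem and Gaussian Poincar\'e inequalities, followed by truncation and approximation arguments.

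The direct proof in \cite{HPT} also has substantial inputs. Its volume estimate combines the inclusion theorem of Dafnis, Giannopoulos and Tsolomitis \cite{DGT} with the bounds of Paouris and of Klartag and Milman for the volume of centroid bodies. When $N$ is proportional to $n$, a separate result of Pivovarov \cite{Piv} is used instead. The remaining part needs the Schechtman--Zinn representation, the Gluskin--Kwapie\'n moment estimates, and different arguments for $p<2$ and $p\geq2$.

The purpose of this note is to prove the theorem of \cite{HPT} without any of these tools. We keep the two-step scheme of \cite{KK}, and our ingredients, all proved below, are

\renewcommand\labelitemi{\tiny$\bullet$}
\begin{itemize}
\item a lower bound for the volume by a mixed volume of $n$ independent polytopes, whose negative moments are controlled by Jensen's inequality,
\item a one-dimensional estimate, obtained by biasing the signs of the coordinates, and
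\item the comparison of an unconditional body with a cross-polytope, due to Bobkov and Nazarov \cite{BN1,BN2}.
\end{itemize}

\medskip

Section \ref{sec:result} states the theorem and explains the origin of the ideas. Section \ref{sec:prelim} lists the classical facts we use, and Section \ref{sec:proof} contains the proof.

\section{Presentation of the result}\label{sec:result}

A convex body is a compact convex set $K\subset\R^n$ with non-empty interior. If $\Cov(K)$ is the covariance matrix of the uniform distribution on $K$, the isotropic constant of $K$ is the affine invariant
\[
L_K=\frac{(\det\Cov(K))^{1/(2n)}}{\vol_n(K)^{1/n}}\,.
\]
The body $K$ is unconditional if it is invariant under all changes of signs of the coordinates. The unit balls $\B_p^n$ of $\ell_p^n$, $1\leq p\leq\infty$, are examples. The cone measure of an origin-symmetric body $K$ assigns to a Borel subset $B$ of its boundary the probability
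\[
\bM_K(B)=\frac{\vol_n(\{rx:x\in B,\ 0\leq r\leq1\})}{\vol_n(K)}\,.
\]

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be an unconditional convex body and $N\geq n$. Let $X_1,\ldots,X_N$ be independent with distribution $\bM_K$, and put $K_N=\conv\{\pm X_1,\ldots,\pm X_N\}$. Then
\[
\bP\big(L_{K_N}\leq 10^5\big)\geq 1-2e^{-n\log(2N/n)}\,.
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{HPT} concerns $K=\B_p^n$ with $1\leq p<\infty$ and $n+1\leq N\leq e^{\sqrt n}$. It asserts that $L_{K_N}\leq c$ with probability at least $1-e^{-c_1\sqrt N}-2e^{-c_2n\log(2N/n)}$, for absolute constants $c,c_1,c_2>0$. Theorem \ref{thm:main} gives this with $c=10^5$, $c_2=1$ and any $c_1$. It also contains \cite[Theorem 1.1]{PTT}.
\end{remark}

The proof has two steps: a lower bound for the volume of $K_N$, and an upper bound for the mean of the $\ell_1$-norm over $K_N$. The use of this norm comes from \cite{DGG}, and the coupling of boundary points with uniform points comes from \cite{HPT}.

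The main change is in the first step. We do not show that $K_N$ contains a large deterministic body, so we need only estimate one direction at a time, and no net is required. We are not aware of an earlier use of mixed volumes for this purpose. The argument is modelled on the column-by-column estimation of a random determinant, as in \cite{Piv}, and is related to Vitale's formula \cite{V} for the expected absolute determinant. Volume bounds of the same order are known by other methods \cite{DGT,PP,Piv}. Comparing a random polytope with a cube goes back to \cite{GH,LPRT}, and biasing signs by a product weight is a classical change of measure.

The second step contains nothing essentially new. Lemma \ref{lem:psi2} is the estimate of \cite{BN1,BN2}, in the form for the cone measure given in \cite{PTT}, and we reproduce their argument. The decomposition into simplices is that of \cite{KK}. We only shorten it, using the Cauchy--Schwarz and Markov inequalities in place of the inequalities of Khintchine and Bernstein.

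\section{Some preliminaries}\label{sec:prelim}

\subsection{General notation}

All intervals have isotropic constant $1/\sqrt{12}$, so we assume $n\geq2$. Inequalities between vectors are meant coordinatewise, and $t_+=\max\{t,0\}$. The support function of a compact convex set $C$ is $h_C(\theta)=\max_{x\in C}\langle x,\theta\rangle$. For a convex body $P$ we write
\[
M(P)=\frac1{\vol_n(P)}\int_P\|x\|_1\,\dint x\,.
\]

Let $Y$ be uniform in a symmetric convex body $K$ with gauge $\|\cdot\|_K$, and put $X=Y/\|Y\|_K$. By scaling, $\bP(X\in B,\ \|Y\|_K\leq r)=r^n\bM_K(B)$ for $0\leq r\leq 1$. Thus $X$ has distribution $\bM_K$ and is independent of $\|Y\|_K$, and
\begin{equation}\label{eq:polar}
\bE\langle X,\theta\rangle^{2j}=\frac{n+2j}{n}\,\bE\langle Y,\theta\rangle^{2j},\qquad \theta\in\R^n,\ j=0,1,2,\ldots
\end{equation}

\subsection{Marginals}

With $Y$ as above and $\theta\neq0$, let $Z=\langle Y,\theta\rangle$. By the Brunn--Minkowski inequality, the tail $T(t)=\bP(|Z|>t)$ is log-concave on $[0,\infty)$, and $|Z|$ has a non-increasing density $f$ that is right-continuous at $0$. Since $T(0)=1$ and $T'(0)=-f(0)$, we have $1-f(0)t\leq T(t)\leq e^{-f(0)t}$. Integration gives
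\begin{equation}\label{eq:marginal}
\bE|Z|\geq\frac1{2f(0)}\qquad\text{and}\qquad \bE Z^2\leq\frac2{f(0)^2}\leq 8\,(\bE|Z|)^2\,.
\end{equation}

\subsection{Mixed volumes}

We use the following facts from \cite[Section 5.1]{S}. The mixed volume $V(C_1,\ldots,C_n)$ of non-empty compact convex sets in $\R^n$ is non-negative, continuous, symmetric and increasing in each argument, and $V(C,\ldots,C)=\vol_n(C)$. Given $C_2,\ldots,C_n$, there is a finite non-negative Borel measure $S$ on the Euclidean sphere $\SSS^{n-1}$ such that
\begin{equation}\label{eq:mixed}
V(C,C_2,\ldots,C_n)=\int_{\SSS^{n-1}}h_C\,\dint S\qquad\text{for all }C\,.
\end{equation}

\subsection{The standard simplex}

Throughout, $\lambda$ is a uniform random point of $\{x\in\R^n:x\geq0,\ \|x\|_1\leq1\}$. For non-negative integers $\beta_1,\ldots,\beta_n$ with sum $b$, Dirichlet's integral reads
\begin{equation}\label{eq:dirichlet}
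\bE\prod_{k=1}^n\lambda_k^{\beta_k}=\frac{n!\,\beta_1!\cdots\beta_n!}{(n+b)!}\,.
\end{equation}
In particular, $\bE\|\lambda\|_2^2\leq 2/n$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The starting point}

Let $P$ be a symmetric convex body and let $\sigma_1^2,\ldots,\sigma_n^2$ be the diagonal entries of $\Cov(P)$. By Hadamard's inequality and the arithmetic--geometric mean inequality, $(\det\Cov(P))^{1/(2n)}\leq\frac1n\sum_k\sigma_k$. By \eqref{eq:marginal}, $\sum_k\sigma_k\leq3M(P)$. This proves the well-known bound
\begin{equation}\label{eq:start}
L_P\leq\frac{3\,M(P)}{n\,\vol_n(P)^{1/n}}\,.
\end{equation}
We estimate the denominator for $P=K_N$ in Step 1 and the numerator in Step 2.

Let $Y=(\xi_1,\ldots,\xi_n)$ be uniform in $K$, and let $Y_1,\ldots,Y_N$ be independent copies of $Y$. We take $X=Y/\|Y\|_K$ and $X_i=Y_i/\|Y_i\|_K$, so that $\pm Y_i\in K_N$. Applying an invertible diagonal map to $K$ does not change the distribution of $L_{K_N}$. We may therefore assume that
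\begin{equation}\label{eq:normal}
\text{the density of each }|\xi_k|\text{ equals }1\text{ at }0\,.
\end{equation}
Then $\bE|\xi_k|\geq1/2$ by \eqref{eq:marginal}. Finally, we set
\[
m=\lfloor N/n\rfloor\,,\qquad q=\log(m+1)\,,\qquad \eta=\min\big\{1,\sqrt{q/n}\,\big\}\,,
\]
and note that $e^q\geq2$ and $e^q\geq N/n$.

\subsection{Step 1}

Let $Q=[-\eta/8,\eta/8]^n$, so that $h_Q(\theta)=\eta\|\theta\|_1/8$. We first show that, in any fixed direction, $m$ points are unlikely to fall far short of this cube.

\begin{lemma}\label{lem:direction}
Let $P=\conv\{\pm Y_1,\ldots,\pm Y_m\}$. For every $\theta\neq0$,
\[
\bE\bigg(\frac{h_P(\theta)}{h_Q(\theta)}\bigg)^{-q/2}\leq2\,.
\]
\end{lemma}

\begin{proof}
As $K$ is unconditional, we may assume $\theta\geq0$. Put $Z=\langle Y,\theta\rangle$ and $T(t)=\bP(|Z|>t)$, and choose $a>0$ with $T(a)=e^{-q}$. Since $\log T$ is concave and vanishes at $0$,
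\begin{equation}\label{eq:tail}
T(ta)\geq e^{-qt}\quad(0\leq t\leq1)\,,\qquad T(ta)\leq e^{-qt}\quad(t\geq1)\,.
\end{equation}

We claim that $a\geq h_Q(\theta)$. The signs $\varepsilon_k$ of the coordinates $\xi_k$ are independent and symmetric, and they are independent of $(|\xi_1|,\ldots,|\xi_n|)$. Hence the weight $w=\prod_k(1+\eta\varepsilon_k)\geq0$ satisfies
\[
\bE w=1\,,\qquad \bE w^2=(1+\eta^2)^n\leq e^q\,,\qquad \bE[wZ]=\eta\sum_{k=1}^n\theta_k\,\bE|\xi_k|\geq 4h_Q(\theta)\,.
\]
The second inequality in \eqref{eq:tail} gives
\[
\bE(|Z|-a)_+^2=\int_0^\infty 2v\,T(a+v)\,\dint v\leq \frac{2a^2}{q^2}\,e^{-q}\,.
\]
The claim now follows from the Cauchy--Schwarz inequality and $q\geq\log2$:
\[
4h_Q(\theta)\leq\bE[wZ]\leq a+\bE\big[w\,(|Z|-a)_+\big]\leq a+\frac{\sqrt2\,a}{q}\leq4a\,.
\]

Let $R=h_P(\theta)/h_Q(\theta)$ and $0<t\leq1$. By the claim, independence and the first inequality in \eqref{eq:tail},
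\[
\bP(R\leq t)\leq(1-T(ta))^m\leq(1-e^{-qt})^m\leq t^q\,.
\]
To verify the last inequality, note that $t^{-q}(1-e^{-qt})^m$ is less than $1$ at $t=1$. Its logarithmic derivative $mq/(e^{qt}-1)-q/t$ is non-negative on $(0,1]$, because $e^{qt}-1\leq t(e^q-1)=mt$ by convexity. We conclude that
\[
\bE R^{-q/2}\leq1+\int_1^\infty\bP(R\leq y^{-2/q})\,\dint y\leq1+\int_1^\infty y^{-2}\,\dint y=2\,.\qedhere
\]
\end{proof}

Mixed volumes turn this estimate into a volume bound.

\begin{proposition}\label{prop:volume}
Almost surely $\vol_n(K_N)>0$, and
\[
\bP\big(\vol_n(K_N)^{1/n}\geq e^{-6}\eta/4\big)\geq1-e^{-2nq}\,.
\]
\end{proposition}

\begin{proof}
Split $Y_1,\ldots,Y_{nm}$ into $n$ groups of $m$ points, and let $P_1,\ldots,P_n$ be the symmetric convex hulls of the groups. These polytopes are independent and contained in $K_N$. For $0\leq j\leq n$ put
\[
V_j=V(P_1,\ldots,P_j,Q,\ldots,Q)\,.
\]
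Then $V_0=(\eta/4)^n$, and $V_n\leq\vol_n(K_N)$ by monotonicity.

Fix $P_1,\ldots,P_{j-1}$ with $V_{j-1}>0$. By \eqref{eq:mixed} there is a measure $S$, depending only on these polytopes and $Q$, such that $V_{j-1}=\int h_Q\,\dint S$ and $V_j=\int h_{P_j}\,\dint S$. Thus $V_j/V_{j-1}$ is the mean of $h_{P_j}/h_Q$ under the probability measure $\dint\nu=h_Q\,\dint S/V_{j-1}$. By Jensen's inequality,
\[
\bigg(\frac{V_j}{V_{j-1}}\bigg)^{-q/2}\leq\int_{\SSS^{n-1}}\bigg(\frac{h_{P_j}}{h_Q}\bigg)^{-q/2}\dint\nu\,.
\]
By Fubini's theorem and Lemma \ref{lem:direction}, the expectation of the right-hand side over $P_j$ is at most $2$. Induction on $j$ shows that $V_j>0$ almost surely and $\bE(V_j/V_0)^{-q/2}\leq2^j$. Markov's inequality now yields
\[
\bP\big(V_n\leq e^{-6n}V_0\big)\leq2^ne^{-3nq}\leq e^{-2nq}\,.\qedhere
\]
\end{proof}

\subsection{Step 2}

We begin with the estimate from \cite{BN1,BN2,PTT}.

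\begin{lemma}\label{lem:psi2}
We have $K\subseteq n\B_1^n$, and for every $\theta\in\{-1,1\}^n$,
\[
\bE\exp\bigg(\frac{\langle X,\theta\rangle^2}{8n}\bigg)\leq2\,.
\]
\end{lemma}

\begin{proof}
For $z\geq0$ let $K(z)=\{x\in K:x\geq z\}$ and
\[
u(z)=\bP\big(|\xi_k|\geq z_k\text{ for all }k\big)=\frac{\vol_n(K(z))}{\vol_n(K(0))}\,.
\]
Suppose that $z\in K$. For $0<s<1$ we have $K(sz)\supseteq(1-s)K(0)+sK(z)$, so the Brunn--Minkowski inequality gives
\[
u(sz)^{1/n}\geq1-s+s\,u(z)^{1/n}\,.
\]
As $s\downarrow0$, the event $\{|\xi_k|<sz_k\}$ has probability $sz_k+o(s)$ by \eqref{eq:normal}. Any two of these events intersect with probability $O(s^2)$, since $K$ is bounded. Hence $u(sz)=1-s\|z\|_1+o(s)$, and letting $s\downarrow0$ we obtain $u(z)^{1/n}\leq1-\|z\|_1/n$. In particular, $K\subseteq n\B_1^n$. If $z\notin K$, then $K(z)$ is empty by unconditionality. So, for all $z\geq0$,
\[
u(z)\leq(1-\|z\|_1/n)_+^n=\bP(n\lambda\geq z)\,.
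\]

Let $\beta_1,\ldots,\beta_n$ be non-negative integers. We integrate the last inequality against $\beta_kz_k^{\beta_k-1}\dint z_k$ for each $k$ with $\beta_k>0$, keeping the other $z_k$ equal to $0$. This gives $\bE\prod_k|\xi_k|^{\beta_k}\leq\bE\prod_k(n\lambda_k)^{\beta_k}$.

Now expand $\langle Y,\theta\rangle^{2j}$ by the multinomial theorem. Only the $\binom{n+j-1}{j}$ terms in which all exponents are even have non-zero mean. By \eqref{eq:dirichlet}, each contributes at most $(2j)!\,n^{2j}\,n!/(n+2j)!$. With \eqref{eq:polar} we get
\[
\bE\langle X,\theta\rangle^{2j}\leq\frac{(2j)!}{j!}\cdot\frac{n^{2j}\,(n+j-1)!}{(n+2j-1)!}\leq\frac{(2j)!}{j!}\,n^j\,.
\]
The expectation in the lemma is therefore at most $\sum_{j\geq0}\binom{2j}{j}8^{-j}\leq2$.
\end{proof}

\begin{proposition}\label{prop:mean}
We have $\bP\big(M(K_N)\leq11\,n\eta\big)\geq1-e^{-2nq}$.
\end{proposition}

\begin{proof}
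Let $A$ be the maximum of $\sum_{i\in J}\langle X_i,\theta\rangle^2$ over all $\theta\in\{-1,1\}^n$ and all $n$-element sets $J\subseteq\{1,\ldots,N\}$. Bounding the maximum of the exponentials by their sum, and using independence and Lemma \ref{lem:psi2}, we find
\[
\bE\,e^{A/(8n)}\leq2^n\binom Nn2^n\leq\bigg(\frac{4eN}{n}\bigg)^n\leq e^{5nq}\,.
\]
By Markov's inequality, $A\leq56\,n^2q$ with probability at least $1-e^{-2nq}$. Fix a realization with this property and with $\vol_n(K_N)>0$.

Triangulate the facets of $K_N$ without adding vertices, and take cones with apex $0$. This dissects $K_N$ into $n$-dimensional simplices $\Delta=\conv\{0,v_1,\ldots,v_n\}$. The vertices $v_k$ are among the points $\pm X_i$, and they have distinct indices $i$ because they are linearly independent. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{k=1}^n\lambda_kv_k\Big\|_1=\max_{\theta\in\{-1,1\}^n}\sum_{k=1}^n\lambda_k\langle v_k,\theta\rangle\leq\|\lambda\|_2\sqrt A\,.
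\]
The point $\sum_k\lambda_kv_k$ is uniform in $\Delta$, so averaging over $\lambda$ gives $M(\Delta)\leq\sqrt{2A/n}\leq11\sqrt{nq}$. Since $M(K_N)$ is a weighted average of the numbers $M(\Delta)$, it obeys the same bound. Moreover $M(K_N)\leq n$, because $K_N\subseteq K\subseteq n\B_1^n$. As $n\eta=\min\{n,\sqrt{nq}\}$, the proposition follows.
\end{proof}

\subsection{Completion of the proof}

With probability at least $1-2e^{-2nq}$, the events in Propositions \ref{prop:volume} and \ref{prop:mean} both occur. In that case \eqref{eq:start} gives
\[
L_{K_N}\leq\frac{3\cdot11\,n\eta}{n\,e^{-6}\eta/4}=132\,e^6<10^5\,.
\]
Since $e^{2q}\geq2N/n$, we have $2e^{-2nq}\leq2e^{-n\log(2N/n)}$, and Theorem \ref{thm:main} is proved.\hfill$\Box$

\end{document}
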